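# Parity of spectral gaps and the topological equivalence of the Harper and Fibonacci models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deformations of the Harper (almost Mathieu) operator into the Sturmian Hamiltonian of the same irrational frequency, and ask whether the spectral gaps can stay open. Kraus and Zilberberg asserted in 2012 that their hyperbolic tangent interpolation closes no gap. We prove that it closes an explicit set of gaps, whose labels have density one half, for every irrational frequency and every nonzero coupling. No reflection symmetric deformation preserves any of these gaps. The obstruction is a parity, which we compute for all gaps of both models. We also prove that the asserted equivalence holds once the symmetry is given up: a generic, arbitrarily small perturbation of the interpolation keeps all gaps open simultaneously.

## 1. Introduction

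The Harper model and the Fibonacci chain are the two standard quasi-periodic tight binding models. Their spectral types are very different, but their gaps carry the same labels. Kraus and Zilberberg [KZ] introduced an interpolation between them and stated that it "does not close any bulk gaps", so that the models are topologically equivalent. This interpolation has since been used in photonic and polaritonic experiments [V, G]. The argument of [KZ] shows that the Chern number of a gap cannot change along the interpolation. It does not exclude that a gap closes and reopens with the same Chern number.

Let us describe the models. Fix an irrational $\alpha\in(0,1)$ and a coupling $\lambda>0$. A bounded real function $f$ on $\mathbb T=\mathbb R/\mathbb Z$ defines operators on $\ell^2(\mathbb Z)$,
$$H_{f,x}\psi(n)=\psi(n+1)+\psi(n-1)+f(x+n\alpha)\psi(n).$$
The interpolation of [KZ] is
$$f_\beta(x)=\lambda\,\frac{\tanh\big(\beta(\cos2\pi x-\cos\pi\alpha)\big)}{\tanh\beta},\qquad 0<\beta<\infty. \tag{1}$$
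At one end is the Harper potential $f_0(x)=\lambda(\cos2\pi x-\cos\pi\alpha)$. At the other is the Sturmian potential $f_\infty$, equal to $\lambda$ on $[-\alpha/2,\alpha/2)$ and to $-\lambda$ elsewhere. The golden mean gives the Fibonacci chain.

Let $N_f$ be the integrated density of states (IDS). For an integer $k\neq0$, the gap with label $k$ is the compact interval
$$I_k(f)=\{E: N_f(E)=\{k\alpha\}\},$$
where $\{\cdot\}$ is the fractional part. It is called *open* if it has positive length and *closed* if it is a point. At both ends of (1) the Dry Ten Martini Problem has been solved.

**(H)** All gaps of $f_0$ are open. This is proved in [AYZ] for $\lambda\ne2$. The case $\lambda=2$ is recent work of Borgnia–Faust and of Avila–You–Zhou, see the account in [GJY].

**(S)** All gaps of $f_\infty$ are open. This is proved in [DGY] for the golden mean and in [BBL] for all $\alpha$.

Less is known in between. The Fermi projections of the two models define the same $K$-theory class [K]. This concerns one gap at a time and does not provide a path of Schrödinger operators. All gaps are open for a generic continuous $f$ [ABD2], but this does not give a path either. Amit and Dana [AD] observed band touchings in an interpolation of this kind at *rational* frequency. These come with a change of Chern numbers, which cannot happen at irrational frequency.

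We thus have two questions. Does (1) keep the gaps open? If not, does some other deformation? We answer both.

The functions (1) are even, and an open gap of an even function has a second invariant besides its label, a parity $\sigma_k=\pm1$. We find
$$\sigma_k(f_0)=(-1)^{(k+1)\lfloor k\alpha\rfloor},\qquad \sigma_k(f_\infty)=(-1)^{\lfloor k\alpha\rfloor}\operatorname{sgn}k. \tag{2}$$
These signs differ exactly for the labels in
$$\mathcal C=\{k<0:\ k\text{ even}\}\ \cup\ \{k\text{ odd}:\ \lfloor|k|\alpha\rfloor\text{ odd}\}. \tag{3}$$
By equidistribution, $\mathcal C$ has density $1/2$ in $\mathbb Z$. Theorem 6.1 states that **every gap with label in $\mathcal C$ is closed at some finite $\beta>0$**, and that no deformation through even functions preserves it. For the Fibonacci chain this already applies to the labels $-2$ and $\pm3$.

The second question has a positive answer. Theorem 6.6 states that **a generic perturbation of the path (1) keeps all gaps open at once**. So the two models are equivalent in the sense of [KZ], but only through deformations which break the reflection symmetry. Negative couplings are covered as well, because conjugation by $(-1)^n$ turns $H_{-f,x}$ into $-H_{f,x}$ and exchanges $k$ with $-k$.

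For periodic operators the parity is classical. It records which edge of the gap carries the even Bloch function, and it is related to the Zak phase [Z, TZ]. It was recently studied for periodic cut and project chains in [ZC], where the quasi-periodic case is left for future work. For the Harper model we compute it by rational approximation. For the Sturmian model we fill in each phason flip by an arc, following Kellendonk and Prodan [KP]; we use the on-site form of this augmentation given in [KS]. It is shown in [KP] that smoothed hulls converge to the augmented hull, and that labels become winding numbers there. We need two further facts: the sign of the label fixes the direction in which the flips turn the decaying solution, and the arcs never fill a gap. The second fact is the reason why gaps close at finite $\beta$.

## 2. The cocycle approach to spectral gaps

We recall some standard results, for which we refer to [DF, J, He2]. In this section $f$ is continuous or equal to $f_\infty$. The hull of $f$ consists of the potentials $V_x(n)=f(x+n\alpha)$ and, for $f_\infty$, also of their left limits $V_{x-}$. Whenever a label $k$ is fixed we write $m=\lfloor k\alpha\rfloor$.

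### 2.1. Spectrum and gap labels

All operators of the hull have the same spectrum $\Sigma_f$. The function $N_f$ is continuous and non-decreasing, and $\Sigma_f$ is its set of points of increase. Outside $\Sigma_f$ it takes values in $\mathbb Z+\alpha\mathbb Z$. We denote by $G(i,j;E)$ the matrix elements of $(H-E)^{-1}$. We use the following facts.

1. The end points of $I_k(f)$ are $1$-Lipschitz in $f$ for the supremum norm.
2. If $E_s\notin\Sigma_{g_s}$ along a continuous path $(E_s,g_s)$ in $\mathbb R\times C(\mathbb T)$, then $N_{g_s}(E_s)$ is constant. Indeed, it is continuous and has countably many possible values.
3. If $g_j\to f$ boundedly and almost everywhere, then $N_{g_j}\to N_f$ uniformly. Indeed, the moments converge and $N_f$ is continuous.
4. If potentials converge boundedly and pointwise, the operators converge strongly. An open interval which is free of all their spectra is then free of the spectrum of the limit, and the Green functions converge there.

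### 2.2. Stable lines and the rotation number

For a solution of $H\psi=E\psi$ put $\Psi(n)=(\psi(n),\psi(n-1))$. Then
$$\Psi(n+1)=S(E-V(n))\Psi(n),\qquad S(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.$$
A cocycle is *uniformly hyperbolic* if the norms of its iterates grow exponentially, uniformly over the hull. By Johnson's theorem, $E\notin\Sigma_f$ if and only if $S(E-f)$ is uniformly hyperbolic. This is also equivalent to the absence of non-zero bounded solutions for all potentials of the hull.

In that case there is a *stable line* $s(x)$, formed by the vectors $\Psi(0)$ of the solutions which decay at $+\infty$. The decay is uniformly exponential, and $s(x)$ depends only on $V_x(n)$, $n\ge0$. For continuous $f$, uniform hyperbolicity persists under small changes of the frequency, and $s$ is jointly continuous in the frequency and in $x$.

Let $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. Define $F_t(\vartheta)$, continuously in $(t,\vartheta)\in\mathbb R^2$, by requiring that $S(t)e(\vartheta)$ be a positive multiple of $e(F_t(\vartheta))$ and that $F_0(\vartheta)=\vartheta+\pi/2$. Each $F_t$ is increasing and commutes with translation by $\pi$. By Sturm oscillation theory,
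$$\tfrac1n\big(F_{E-V_x(n-1)}\circ\dots\circ F_{E-V_x(0)}(\vartheta)-\vartheta\big)\longrightarrow\pi\big(1-N_f(E)\big). \tag{4}$$
This holds for almost every $x$, and uniformly in $(x,\vartheta)$ if $f$ is continuous.

**Lemma 2.1.** *Let $\vartheta:\mathbb R\to\mathbb R$ be locally bounded, and suppose that for integers $d,l$*
$$\vartheta(x+1)=\vartheta(x)+\pi d,\qquad F_{E-f(x)}(\vartheta(x))=\vartheta(x+\alpha)+\pi l. \tag{5}$$
*Then $1-N_f(E)=d\alpha+l$. In particular, $d=-k$ and $l=m+1$ if $E\in I_k(f)$.*

*Proof.* The $n$-th iterate of $\vartheta(x)$ is $\vartheta(x+n\alpha)+\pi nl=\pi n(d\alpha+l)+O(1)$. Compare with (4) and use that $\alpha$ is irrational. ∎

If $f$ is continuous and $E\notin\Sigma_f$, any continuous choice of angle for $s(x)$ satisfies (5). The first assertion of the lemma holds also at rational frequency, with the same proof.

## 3. Reflection symmetry and the parity of a gap

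Let $E$ be real and outside the spectrum. Let $\psi$ and $\phi$ be real non-zero solutions decaying at $+\infty$ and $-\infty$, respectively. Then
$$G(i,j;E)=\frac{\phi(i)\psi(j)}{W}\quad(i\le j),\qquad W=\phi(0)\psi(1)-\phi(1)\psi(0)\neq0. \tag{6}$$
If $V(-n)=V(n)$, we may take $\phi(n)=\psi(-n)$. Then $W=\psi(0)(\psi(1)-\psi(-1))$, so that
$$G(0,0;E)=\frac{\psi(0)}{\psi(1)-\psi(-1)}\neq0. \tag{7}$$

**Definition 3.1.** Let $f$ be even and continuous, or $f=f_\infty$, and let the gap $I_k(f)$ be open. Its *parity* $\sigma_k(f)$ is the sign of $G(0,0;E)$ for the operator $H_{f,0}$, with $E$ in the interior of the gap.

This makes sense for $f_\infty$ because the orbit of $0$ avoids $\pm\alpha/2$. By (7) and the norm continuity of the resolvent, the sign does not depend on $E$. For the same reason it is constant along any norm continuous path of even functions on which the gap is open.

The parity can also be read off at a bond. Put $c=-\alpha/2$, so that $c+\alpha=-c$.

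**Lemma 3.2.** *Let $f$ be even and continuous, let $E$ be interior to $I_k(f)$, and let $G_c$ be the Green function of $H_{f,c}$. If $G_c(0,1;E)\ne0$, then*
$$\sigma_k(f)=(-1)^{m+1}\operatorname{sgn}G_c(0,1;E).$$

*Proof.* Let $\vartheta$ be a continuous angle for the stable line. For $x\in\mathbb R$ let $\psi_x$ be the solution for $V_x$ with $\Psi_x(0)=e(\vartheta(x))$. Since $f$ is even, $\phi_x(n)=\psi_{-x}(-n)$ solves the same equation and decays at $-\infty$. Their Wronskian $W(x)$ is continuous and nowhere zero, hence of constant sign. At $x=0$ we have $G(0,0;E)=\psi_0(0)^2/W(0)$, so this sign is $\sigma_k(f)$.

By Lemma 2.1, $\Psi_c(1)=(-1)^{m+1}\rho\,\Psi_{-c}(0)$ with $\rho>0$. Thus $\psi_c(1)=(-1)^{m+1}\rho\,\phi_c(0)$, and (6) gives
$$G_c(0,1;E)=(-1)^{m+1}\rho\,\phi_c(0)^2/W(c).\qquad∎$$

## 4. Parity of the Harper gaps via rational approximation

We use the theorem of van Mouche [vM], see also [CEY]. For coprime $p,q$ and every $\lambda\neq0$, all $q-1$ gaps of the periodic operator with potential $\lambda\cos(2\pi np/q)$ are open, except possibly the middle one when $q$ is even.

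**Proposition 4.1.** *If $I_k(f_0)$ is open, then $\sigma_k(f_0)=(-1)^{(k+1)m}$.*

*Proof.* We drop the additive constant in $f_0$. Fix $E$ inside the gap, and take a reduced fraction $\alpha'=p/q$ close to $\alpha$, with $q>2|k|$. At frequency $\alpha'$ the cocycle is still uniformly hyperbolic. By continuity of the stable line, the integers $d,l$ in (5) and the sign of (7) are unchanged. Hence $E$ lies in the gap of the periodic operator with IDS $j/q=k\alpha'-m$.

Since $q$ does not divide $2k$, this is not the middle gap. It is therefore open for all $\lambda>0$, and we may compute the sign of (7) for small $\lambda$.

Put $\theta=(1+m-k\alpha')/2$ and $w_\nu(n)=e^{2\pi i(\theta+\nu\alpha')n}$ for $\nu\in\mathbb Z/q\mathbb Z$. As $2q\theta$ is an integer, these waves form a basis of the $q$-periodic or of the $q$-antiperiodic sequences. We have
$$Hw_\nu=\epsilon_\nu w_\nu+\tfrac\lambda2(w_{\nu+1}+w_{\nu-1}),\qquad \epsilon_\nu=2\cos2\pi(\theta+\nu\alpha'),$$
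and
$$\epsilon_0-\epsilon_\nu=4(-1)^m\sin(\pi\nu\alpha')\sin(\pi(k-\nu)\alpha'). \tag{8}$$
So $\epsilon_\nu=\epsilon_0$ only for $\nu=0,k$. The free IDS at $\epsilon_0$ is $1-2\theta=j/q$. For small $\lambda$, the two eigenvalues near $\epsilon_0$ are therefore the edges of our gap.

The reflection $n\mapsto-n$ exchanges $w_\nu$ and $w_{k-\nu}$. Eliminating all components of an eigenvector other than $y_0$ and $y_k$ gives
$$(E-D(E))\,y_0=C(E)\,y_k,\qquad (E-D(E))\,y_k=C(E)\,y_0 .$$
Here $D(E)=\epsilon_0+O(\lambda^2)$ is non-increasing near $\epsilon_0$. The indices $0$ and $k$ are joined in $\mathbb Z/q\mathbb Z$ by two chains, of lengths $|k|$ and $q-|k|>|k|$. Hence
$$C(E)=(\lambda/2)^{|k|}\Big(\prod_\nu(E-\epsilon_\nu)^{-1}+O(\lambda)\Big),$$
where $\nu$ runs over the integers strictly between $0$ and $k$. The product of the sines in (8) over these $\nu$ is a square. Thus $C$ has the sign $(-1)^{(k+1)m}$ near $\epsilon_0$.

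The eigenvalue with even eigenfunction solves $E-D=C$, and the one with odd eigenfunction solves $E-D=-C$. So the even solution sits at the upper edge exactly when $C>0$.

As $E$ approaches an edge of an open gap, the decaying Floquet solution tends, up to normalization, to the solution at that edge. A non-zero even solution does not vanish at $0$. So by (7), $1/G(0,0;E)$ tends to $0$ at the even edge. Since $1/G(0,0;E)$ decreases across the gap, it is positive exactly when the even edge is the upper one. ∎

## 5. Parity of the Sturmian gaps via arcs

In this section $V_x(n)=f_\infty(x+n\alpha)$, and $I$ is the interior of $I_k(f_\infty)$. It is non-empty by (S).

### 5.1. The augmented potentials

The map $x\mapsto V_x$ jumps at the points $c_n=c-n\alpha$, where the values at the sites $n$ and $n+1$ are exchanged. This is the phason flip. For $r\in[-\lambda,\lambda]$ define
$$V^r(0)=r,\qquad V^r(1)=-r,\qquad V^r(n)=V_c(n)\ \text{ otherwise}.$$
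This arc joins $V^{-\lambda}=V_{c-}$ to $V^\lambda=V_c$. The augmented hull of [KP, KS] is obtained by adding all its translates. Note that $V^r(1-n)=V^r(n)$ for $n\ne0,1$.

For $E\in I$ let $\psi$ be the solution for $V_c$ which decays at $+\infty$, and put
$$a=a(E)=E-\frac{\psi(2)}{\psi(1)},\qquad b=\sqrt{1+\lambda^2}.$$
The function $a(E)-E$ is the Weyl function of the half line $n\geq2$. So $a$ has isolated poles in $I$ and increases strictly between them.

Let $E$ not be a pole. The decaying solutions $\psi^r$ and $\phi^r$ for $V^r$ are given by
$$\begin{aligned}
&\psi^r(1)=1,&&\psi^r(0)=a+r,&&\psi^r(-1)=(E-r)(a+r)-1,\\
&\phi^r(0)=1,&&\phi^r(1)=a-r,&&\phi^r(-1)=E-a.
\end{aligned}$$
The second line uses the reflection symmetry of the tails. Their Wronskian is
$$W(r)=1+r^2-a^2. \tag{9}$$
Since $E$ is not in the Sturmian spectrum, $W(\lambda)\neq0$, that is, $a^2\ne b^2$.

### 5.2. The winding of the stable line

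For $n\ge-1$, let $\omega_n$ be the total angle through which the vector $\Psi^r(-n)$ turns as $r$ goes from $-\lambda$ to $\lambda$. This vector starts on the line $s(c_n-)$ and ends on $s(c_n)$. For $n\le-2$ it does not depend on $r$.

**Lemma 5.1.** *Let $E\in I$ not be a pole of $a$. Then $|a|<b$ if $k<0$, and $|a|>b$ if $k>0$. For $k<0$ the $\omega_n$ are positive with sum $\pi|k|$, and the stable line has a non-decreasing angle $\vartheta$ satisfying (5).*

*Proof.* Since $\Psi^r(1)=(1,a+r)$, we have $0<\omega_{-1}<\pi$.

Next let $\Phi(n)=(\phi^r(n),\phi^r(n-1))$, which is independent of $r$ for $n\le0$. We have
$$\Psi^r(0)=(a+r)\,\Phi(0)+(a^2-1-r^2)\,(0,1).$$
In the basis $\Phi(0),(0,1)$, this path lies in the convex set $\{(X,Y):Y\le a^2-1-(X-a)^2\}$, which does not contain the origin. The path is therefore homotopic to its chord in $\mathbb R^2\setminus\{0\}$.

For $n\geq0$ the transfer matrix from $0$ to $-n$ does not depend on $r$. So $\omega_n$ is the oriented angle in $(-\pi,\pi)$ from $\Psi^{-\lambda}(-n)$ to $\Psi^{\lambda}(-n)$, and
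$$\Psi^\lambda(-n)-\Psi^{-\lambda}(-n)=2\lambda\,\Phi(-n),\qquad \det\big(\Psi^{-\lambda}(-n),\Psi^\lambda(-n)\big)=2\lambda(b^2-a^2). \tag{10}$$
Hence all $\omega_n$ with $n\ge0$ have the sign of $b^2-a^2$. They decay exponentially, because $\Phi(-n)$ decays and $\Psi^\lambda(-n)$ grows exponentially.

Let $\vartheta_0$ be an angle for $s(0)$ and put
$$\vartheta(x)=\vartheta_0+\sum_{n\ge-1}\omega_n\big(\lfloor x-c_n\rfloor-\lfloor-c_n\rfloor\big).$$
We claim that $\vartheta(x)$ is an angle for $s(x)$. The points $c_{-1},\dots,c_M$ cut the circle into $M+2$ intervals, and on each of them $V_x(0),\dots,V_x(M)$ are constant. Unit stable vectors at two points of such an interval are exponentially contracted by the same matrix of determinant one. So their determinant is exponentially small in $M$.

Thus both $s$ and $\vartheta$ oscillate by $O(e^{-\gamma M})$ on each interval, for some $\gamma>0$. At the cut points they have the same jumps modulo $\pi$. Their difference modulo $\pi$ therefore varies by $O(Me^{-\gamma M})$ over a period. Letting $M\to\infty$ proves the claim.

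The function $F_{E-f_\infty(x)}(\vartheta(x))-\vartheta(x+\alpha)$ takes values in $\pi\mathbb Z$. It is right continuous, and it is continuous outside the points $c_n+\mathbb Z$. At these points, its left limit is joined to its value by a continuous $\pi\mathbb Z$-valued function of $r$. It is therefore constant, and (5) holds. Lemma 2.1 gives
$$\sum_{n\ge-1}\omega_n=-\pi k.$$
If $|a|<b$, all terms are positive, so $k<0$. If $|a|>b$, the sum is less than $\omega_{-1}<\pi$, so $k>-1$ and hence $k>0$. ∎

By (9), the arcs create eigenvalues at the energies where $1\le|a|<b$. For $k<0$ we have to show that these do not fill the gap. The argument is modelled on the proof of Denjoy's theorem.

**Lemma 5.2.** *If $k<0$, then $a$ maps $I$ onto $(-b,b)$.*

*Proof.* By Lemma 5.1, $a$ is bounded, so it has no poles in $I$. It is strictly increasing. It thus suffices to prove $a^2\to b^2$ at both ends of $I$.

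With $\vartheta$ as in Lemma 5.1, put
$$g(x)=\log\|S(E-f_\infty(x))\,e(\vartheta(x))\|.$$
This function is $1$-periodic, and its integral is $-L(E)$, where $L$ is the Lyapunov exponent. Since $\vartheta$ is monotone and increases by $\pi|k|$ over a period, the variation of $g$ is bounded uniformly in $E\in I$.

Let $q$ be the denominator of a continued fraction convergent of $\alpha$. The Denjoy–Koksma inequality [He1] states that
$$\Big|\sum_{j=1}^{q}g(x-j\alpha)+qL(E)\Big|\le\operatorname{Var}g\qquad\text{for all }x.$$
We apply it at $x=c$ and in the limit $x\uparrow c$. The vectors $\Psi^{\pm\lambda}(0)$ are bounded uniformly in $E$, so
$$\|\Psi^{\pm\lambda}(-q)\|\le Ke^{qL(E)},$$
with $K$ independent of $q$ and $E$. Together with (10) this gives
$$\pi|k|\ \ge\ \sum_q\sin\omega_q\ \ge\ 2\lambda K^{-2}\,(b^2-a^2)\sum_qe^{-2qL(E)} .$$
The exponent $L$ is non-negative and upper semicontinuous, and it vanishes on the Sturmian spectrum [BIST]. So $L(E)\to0$ at the ends of $I$. The last sum then tends to infinity, which forces $b^2-a^2\to0$. ∎

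### 5.3. Comparison with the smooth potentials

**Proposition 5.3.** *For every $k\neq0$ there is an interval $J$ of positive length such that $J\subset I_k(f_\beta)$ for all large $\beta$. For these $\beta$,*
$$\sigma_k(f_\beta)=\sigma_k(f_\infty)=(-1)^m\operatorname{sgn}k.$$

*Proof.* By Lemmas 5.1 and 5.2 there is a compact interval $J\subset I$, without poles of $a$, on which $|a|>b$ if $k>0$ and $|a|<1$ if $k<0$. By (9),
$$\operatorname{sgn}W(r)=-\operatorname{sgn}k\qquad\text{for all }E\in J,\ |r|\le\lambda. \tag{11}$$

We first identify the pointwise limits of the potentials $f_{\beta_j}(x_j+n\alpha)$ when $\beta_j\to\infty$ and $x_j\to x$. If $x$ is not one of the $c_n$, the limit is $V_x$. Otherwise, after a translation, $x_j=c+y_j$ with $y_j\to0$. The arguments of $\tanh$ at the sites $0$ and $1$ are
$$2\beta_j\sin(\pi y_j)\sin(\pm\pi\alpha-\pi y_j).$$
They vanish together, and otherwise their ratio tends to $-1$. So any limit is one of the $V^r$. This is the analogue for (1) of the convergence of hulls in [KP].

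Suppose that $J$ meets $\Sigma_{f_{\beta_j}}$ for a sequence $\beta_j\to\infty$. Johnson's theorem and a translation give phases $x_j$ and solutions with energy in $J$, $\psi_j(0)=1$ and $\sup|\psi_j|\le2$. A subsequence converges to a non-zero bounded solution, with energy in $J$, for some $V_x$ or some translate of a $V^r$.

The first case is impossible since $J\subset I$. In the second case the solution must decay at both ends, because both tails are Sturmian. This contradicts (11). So $J$ is free of spectrum for large $\beta$. By facts 2 and 3 of Section 2.1, the IDS on $J$ equals $\{k\alpha\}$.

Let $E$ be interior to $J$. At the phase $c$ the potentials converge to $V^0$. By fact 4 and (6), $G_c(0,1;E)\to1/W(0)$. Lemma 3.2 and (11) give $\sigma_k(f_\beta)=(-1)^m\operatorname{sgn}k$.

At the phase $0$ the potentials converge to $V_0$. Fact 4 and (7) show that $\sigma_k(f_\infty)$ has the same value. ∎

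## 6. Deformations of the Harper model into the Sturmian model

By a *deformation* we mean a bounded, norm continuous family $g_\beta\in C(\mathbb T)$, $0\le\beta<\infty$, with $g_0=f_0$ and with $g_\beta(x)\to f_\infty(x)$ for $x\neq\pm\alpha/2$ as $\beta\to\infty$. The gap with label $k$ *survives* if $\inf_\beta|I_k(g_\beta)|>0$.

Let $\mathcal P$ be the Banach space of continuous paths $h:[0,\infty)\to C(\mathbb T)$ with $h_0=0$ and $\|h_\beta\|\to0$ as $\beta\to\infty$, equipped with the supremum norm. Each $h\in\mathcal P$ defines a deformation $f_\beta+h_\beta$.

### 6.1. Deformations with reflection symmetry

**Theorem 6.1.** *Let $\alpha$ be irrational, let $\lambda>0$, and let $k$ belong to the set $\mathcal C$ of (3).*

1. *The gap with label $k$ survives no deformation through even functions.*
2. *There is $\beta\in(0,\infty)$ at which $I_k(f_\beta)$ is closed. The same holds for $f_\beta+h_\beta$ whenever $h\in\mathcal P$ consists of even functions.*

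*Proof.* Suppose that the gap survives an even deformation. Then $\sigma_k(g_\beta)=\sigma_k(f_0)$ for all $\beta$. Along some sequence $\beta_j\to\infty$, the gaps contain a common open interval. By fact 3 this interval lies in $I_k(f_\infty)$. By fact 4 and (7), $\sigma_k(f_\infty)=\sigma_k(f_0)$.

Propositions 4.1 and 5.3 now give $(-1)^{km}=\operatorname{sgn}k$. For even $k$ this means $k>0$. For odd $k$ it means that $\lfloor|k|\alpha\rfloor$ is even, because $m=-\lfloor|k|\alpha\rfloor-1$ when $k<0$. Hence $k\notin\mathcal C$, which proves the first assertion.

The length of $I_k(f_\beta+h_\beta)$ is continuous in $\beta$. By Proposition 5.3 and fact 1, it is bounded below for large $\beta$. As its infimum is zero, it vanishes at a finite $\beta$. By (H), $\beta\ne0$. ∎

### 6.2. Deformations without symmetry

Fix $k\neq0$ and let $\mathcal U\subset C(\mathbb T)$ be the open set of functions for which the gap with label $k$ is open. It is dense, by the theorem of Avila, Bochi and Damanik that all gaps are open for generic continuous $f$ [ABD2]. We show that its complement does not separate it locally.

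Let $f\notin\mathcal U$, write $I_k(f)=\{E\}$, and put $A=S(E-f)$. Let $\mathcal X$ be the affine space of continuous $\vartheta:\mathbb R\to\mathbb R$ with $\vartheta(x+1)=\vartheta(x)-\pi k$, with the uniform distance. Define
$$(T\vartheta)(x+\alpha)=F_{E-f(x)}(\vartheta(x))-\pi(m+1).$$
This is an order preserving homeomorphism of $\mathcal X$ which commutes with pointwise maxima.

**Lemma 6.2.** *For every $\eta>0$, the set $\mathcal X_\eta=\{\vartheta\in\mathcal X:\|T\vartheta-\vartheta\|\le\eta\}$ is path connected.*

*Proof.* Put $T_\pm\vartheta=T\vartheta\pm\eta$. Then $\mathcal X_\eta$ is given by the inequalities $T_-\vartheta\le\vartheta$ and $T_+^{-1}\vartheta\le\vartheta$.

Let $T'$ be defined like $T$ at an energy $E'>E$, so close to $E$ that $T_-\le T'$. Since the gap is closed, $N_f(E')>\{k\alpha\}$. By (4),
$$\tfrac1n(T'^n\vartheta-\vartheta)\longrightarrow\pi\big(\{k\alpha\}-N_f(E')\big)<0.$$
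So $T_-^n\vartheta-\vartheta\to-\infty$, uniformly in $x$ and on bounded subsets of $\mathcal X$. An energy below $E$ gives the same conclusion for $T_+^{-n}\vartheta-\vartheta$.

In analogy with McShane's Lipschitz envelope, we set
$$\hat\vartheta=\sup_{n\ge0}\ \max\big(T_-^n\vartheta,\ T_+^{-n}\vartheta\big).$$
Locally this is a finite maximum, so it depends continuously on $\vartheta$. Since $T_-\le T_+$, for $n\geq1$ we have
$$T_-T_+^{-n}\le T_+^{-(n-1)},\qquad T_+^{-1}T_-^n\le T_-^{n-1}.$$
Hence $\hat\vartheta\in\mathcal X_\eta$. If $\vartheta\in\mathcal X_\eta$, then $\hat\vartheta=\vartheta$. So $\mathcal X_\eta$ is a retract of the affine space $\mathcal X$. ∎

**Lemma 6.3.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. For $i=0,1$ let $\|g_i-f\|<\delta$, and let $E_i$ be interior to $I_k(g_i)$. Then the cocycles $A_i=S(E_i-g_i)$ are joined by a path of uniformly hyperbolic cocycles in $C(\mathbb T,SL_2(\mathbb R))$ which stays within $\varepsilon$ of $A$.*

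*Proof.* Let $R_\vartheta$ be the rotation by $\vartheta$. For $\vartheta\in\mathcal X$ and $\varphi,\tau\in C(\mathbb T)$ define the $1$-periodic cocycle
$$B[\vartheta,\varphi,\tau](x)=(-1)^{m+1}R_{\vartheta(x+\alpha)}\begin{pmatrix}e^{\varphi(x)}&\tau(x)\\0&e^{-\varphi(x)}\end{pmatrix}R_{-\vartheta(x)} .$$
By unique ergodicity it is uniformly hyperbolic whenever $\int\varphi\ne0$. Let $\mathcal O$ be the open set of triples for which it lies within $\varepsilon$ of $A$.

By Lemma 2.1, $A_i=B[\vartheta_i,\varphi_i,\tau_i]$, where $\vartheta_i$ is an angle for the stable line of $A_i$ and $\int\varphi_i<0$. By fact 1, $|E_i-E|<\delta$. So for given $\eta$, we have $\vartheta_i\in\mathcal X_\eta$ if $\delta$ is small.

For any $\vartheta\in\mathcal X_\eta$, the cocycle $R_{(\vartheta-T\vartheta)(x+\alpha)}A(x)$ is within $O(\eta)$ of $A$. It has the form $B[\vartheta,\varphi,\tau]$, with $\varphi,\tau$ depending continuously on $\vartheta$. At $\vartheta=\vartheta_i$ these are within $O(\eta+\delta)$ of $\varphi_i,\tau_i$, and we join them by a segment. For small $\eta$ and $\delta$, Lemma 6.2 thus connects the two triples inside $\mathcal O$.

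We may take the connecting path to be polygonal, with no vertex on the hyperplane $\int\varphi=0$. It then crosses this hyperplane finitely often. Around a crossing point take a ball in $\mathcal O$. Its two open halves are convex. It remains to join some point of one half to some point of the other by uniformly hyperbolic cocycles within $\varepsilon$ of $A$.

Trigonometric polynomials of mean zero are coboundaries. So the ball contains a triple with
$$\varphi(x)=w(x+\alpha)-w(x),\qquad \tau(x)e^{-w(x)-w(x+\alpha)}=\kappa+v(x+\alpha)-v(x),$$
where $v,w\in C(\mathbb T)$ and $\kappa\neq0$ is a constant. Its triangular factor equals $P(x+\alpha)MP(x)^{-1}$ with
$$M=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix},\qquad P=\begin{pmatrix}e^w&e^wv\\0&e^{-w}\end{pmatrix}.$$
For small $\rho>0$ we replace $M$ by the nearby matrices
$$M_\zeta=\exp\begin{pmatrix}\rho\cos\zeta&\kappa\\ \rho\kappa\sin\zeta&-\rho\cos\zeta\end{pmatrix},\qquad0\le\zeta\le\pi.$$
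They are hyperbolic, since $\rho^2\cos^2\zeta+\rho\kappa^2\sin\zeta>0$. For $\zeta=0$ and $\zeta=\pi$ they are triangular, and they give triples in the ball with $\int\varphi=\pm\rho$. ∎

We now return to Schrödinger form. The next statement is a version of the projection lemma of [ABD1]. We include a proof because we need the projection to fix all Schrödinger cocycles.

**Lemma 6.4.** *On a neighbourhood of $A$ in $C(\mathbb T,SL_2(\mathbb R))$ there is a continuous map $B\mapsto t_B\in C(\mathbb T)$ such that $B$ is continuously conjugate to $S(t_B)$, and $t_B=t'$ if $B=S(t')$.*

*Proof.* The function $t=E-f$ is not identically zero, as otherwise $N_f(E)=1/2$. For $z\in C(\mathbb T,\mathbb R^2)$ put
$$Q(B,z)(x)=\det\big(z(x+\alpha),B(x)z(x)\big).$$
For $z_0=(1,0)$ we have $Q(S(t'),z_0)=1$ for all $t'$. The derivative in $z$ at $(A,z_0)$ is
$$(y_1,y_2)\longmapsto y_1(x)+y_1(x+\alpha)-t(x)y_2(x+\alpha).$$

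This derivative has a bounded right inverse $\Lambda$. To see this, choose an open interval $U$ on which $|t|$ is bounded below. A fixed partition of unity writes any function as a finite sum of functions $u$, each supported in some $U+j\alpha$ with $j\ge0$. For such a $u$ put $y_1(x)=\sum_{0\le i<j}(-1)^iu(x+i\alpha)$. Then
$$u(x)-y_1(x)-y_1(x+\alpha)=(-1)^ju(x+j\alpha).$$
The right side is supported in $U$, and dividing it by $-t$ gives $y_2(x+\alpha)$.

The implicit function theorem now gives a unique small $u$, continuous in $B$, such that $z=z_0+\Lambda u$ solves $Q(B,z)=1$. Let $Z(x)$ be the matrix with columns $z(x)$ and $-B(x)^{-1}z(x+\alpha)$. It has determinant one. The matrix $Z(x+\alpha)^{-1}B(x)Z(x)$ has second column $(-1,0)$ and determinant one, so it has the form $S(t_B(x))$.

If $B=S(t')$, uniqueness gives $z=z_0$, and $Z$ is the identity. ∎

**Proposition 6.5.** *For every $f\in C(\mathbb T)$ and $\varepsilon>0$ there is $\delta>0$ such that any $g_0,g_1\in\mathcal U$ within $\delta$ of $f$ are joined by a path in $\mathcal U$ which stays within $\varepsilon$ of $f$.*

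*Proof.* This is clear if $f\in\mathcal U$. Otherwise, Lemmas 6.3 and 6.4 give a path of functions $t_s$ close to $E-f$, from $E_0-g_0$ to $E_1-g_1$, such that all $S(t_s)$ are uniformly hyperbolic. Put $E_s=(1-s)E_0+sE_1$ and $g_s=E_s-t_s$. Then $E_s\notin\Sigma_{g_s}$, and by fact 2 the label of this gap is $k$. ∎

**Theorem 6.6.** *Let $\alpha$ be irrational and $\lambda>0$. For a dense $G_\delta$ set of $h\in\mathcal P$, all gaps survive the deformation $f_\beta+h_\beta$.*

*Proof.* Let $\mathcal P_{k,n}$ be the set of $h$ for which $I_k(f_\beta+h_\beta)$ is open for all $\beta\in[1/n,n]$. This set is open by fact 1. We show that it is dense.

Fix $h$ and $\varepsilon>0$, and put $g_\beta=f_\beta+h_\beta$. By Proposition 6.5 and compactness there is $\delta<\varepsilon$ such that, for all $\beta\in[1/n,n]$, any two points of $\mathcal U$ within $\delta$ of $g_\beta$ are joined in $\mathcal U$ within $2\varepsilon$ of $g_\beta$.

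Subdivide $[1/n,n]$ so that $g_\beta$ varies by less than $\delta/2$ on each piece. At each subdivision point choose an element of the dense set $\mathcal U$ within $\delta/2$ of $g_\beta$, and join consecutive choices in $\mathcal U$. The resulting path differs from $g_\beta$ by at most $3\varepsilon$. Extend this difference continuously, with the same bound and with compact support in $(0,\infty)$. Adding it to $h$ gives an element of $\mathcal P_{k,n}$.

By Baire's theorem, $\bigcap_{k,n}\mathcal P_{k,n}$ is a dense $G_\delta$ set. For $h$ in this set, every gap is open for every $\beta>0$. It is open at $\beta=0$ by (H). Its length is bounded below for large $\beta$ by Proposition 5.3 and fact 1. ∎

**Remark.** Statement (H) enters Theorems 6.1 and 6.6 only at the single parameter $\beta=0$.

## 7. The example of the Fibonacci chain

For $\alpha=(\sqrt5-1)/2$, formula (2) gives the following values at every $\lambda>0$.

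| Label $k$ | $1$ | $-1$ | $2$ | $-2$ | $3$ | $-3$ | $4$ | $-4$ | $5$ | $-5$ |
|---|---|---|---|---|---|---|---|---|---|---|
| IDS | .618 | .382 | .236 | .764 | .854 | .146 | .472 | .528 | .090 | .910 |
| Harper parity | $+$ | $+$ | $-$ | $+$ | $+$ | $+$ | $+$ | $-$ | $+$ | $+$ |
| Fibonacci parity | $+$ | $+$ | $-$ | $-$ | $-$ | $-$ | $+$ | $+$ | $-$ | $-$ |
| Forced to close | | | | yes | yes | yes | | yes | yes | yes |

The labels $\pm1$ do not belong to $\mathcal C$ for any $\alpha$. The obstruction is therefore invisible if one follows only these two gaps.

The first obstructed gap, $k=-2$, has a simple heuristic description at large coupling. In the Harper model, the states above it sit on single sites near the maximum of the cosine. In the Fibonacci chain, they are the symmetric states on pairs of neighbouring sites with potential $+\lambda$. The first are centred on sites and the second on bonds. An exchange between one-site and two-site modes at the end of the spectrum is what was observed along (1) in [G].

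## 8. Conclusion

The labels of the gaps of the Harper and Sturmian models agree, but their parities differ for half of the labels. As a consequence, the interpolation of Kraus and Zilberberg closes infinitely many gaps at every irrational frequency and nonzero coupling, and no symmetric deformation avoids this. Without the symmetry, an arbitrarily small change of the interpolation keeps every gap open.

We do not claim that the gaps with labels outside $\mathcal C$ stay open along (1), as a gap may close without a net change of parity. We have also not treated the versions of the two models with modulated hopping.
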